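\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Reverse estimation of many states, circle means,\\
and the largest monotone divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reverse estimation prepares a family of quantum states from a family of
probability distributions by one classical-to-quantum (CQ) map. Its cost,
measured by a R\'enyi divergence of the classical family, is known for two
states. Two difficulties appear with a third state. First, the states can no
longer be diagonalized together by a congruence. Second, their geometric mean
is no longer unique.

We determine the asymptotic cost of exact reverse estimation for every finite
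family of strictly positive states and every multivariate R\'enyi divergence.
The formula is single-letter: it optimizes over the ways of placing the states
on one or two circles. It gives the sharp upper bound on additive monotone
divergences of many states, and the optimal rate at which a classical family
can be converted exactly into a quantum one.

We also show that, already for three qubit states, the cost is not additive
and is not given by any iterated geometric mean. The gap comes from the
imaginary part of the RLD Fisher information.
\end{abstract}

\section{Introduction}

A family of quantum states can be valued against classical families in two
ways. One may ask for the best classical family that can be extracted from it,
or for the poorest one from which it can be prepared. Matsumoto \cite{Mat05}
introduced the second problem, reverse estimation, as a counterpart of
entanglement cost. For two states he found that the least relative entropy of
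the classical pair is $\Tr\rho\log\rho^{1/2}\sigma^{-1}\rho^{1/2}$, and he
deduced that this quantity bounds every monotone relative entropy. For larger
families he treated the local problem, and the global problem when the right
logarithmic derivatives (RLDs) commute.

The two-state theory has since been completed. The cost is the geometric
R\'enyi divergence for orders up to two \cite{Mat13}. For orders $\alpha>2$,
Rubboli \cite{Rub} proved that the regularized cost is the $\alpha$-$z$
divergence with $z=\alpha-1$, and obtained the exact conversion rate from a
classical pair to a quantum pair. Roy \cite{Roy} classified the additive
monotone R\'enyi divergences of a pair by interpolation on two circles, and the
tensor multiplicative matrix means by interpolation on one circle. (He reports
an overlapping preprint by Zeng.) His classification of divergences concerns
pairs, with more states left to the closing discussion.

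For more than two states the relevant classical divergences are known
\cite{MPST,FFHT}. Their regularized maximal extensions are defined in
\cite{MBV}, and for non-negative weights they can be bounded using iterated
geometric means. To our knowledge their values have not been determined.

In this paper we determine all of them, for any number of strictly positive
states (Theorems \ref{th:pos} and \ref{th:neg}). This extends the upper bounds
of \cite{Mat05,Mat13,Rub} on monotone divergences (Theorem \ref{th:mon}) and the
conversion rate of \cite{Rub} (Theorem \ref{th:rate}) to arbitrary finite
families. The formulas involve one copy of the states only. They are
variational rather than closed, and at order one the formula is a limit of such
expressions. Singular states are not treated.

The lower bounds in Section \ref{sec:means} are the circle constructions of
\cite{Roy}, written for many states, and they rest on interpolation of families
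of norms \cite{CCRSW}. Our contribution is the construction of reverse
estimations that attain them. It does not use the classification in \cite{Roy}.
We pass from analytic discs to polynomials by Poletsky's theorem, and from
polynomials to preparations. The main obstacle is that a preparation must be
both exact and positive, and Section \ref{sec:exact} overcomes it.

\section{R\'enyi divergences, circle means}\label{sec:means}

Throughout, $\br=(\rho_0,\dots,\rho_m)$ is a family of strictly positive density
matrices on $\mathbb C^d$. Likewise $\bp=(p_0,\dots,p_m)$ is a family of strictly
positive distributions on a finite set, identified with diagonal matrices.
Tensor products and channels act on each member, and we only consider channels
whose output family is strictly positive. The Schatten norms are written
$\|\cdot\|_q$.

Let $\alpha$ be a probability vector on $\{0,\dots,m\}$ which is not a point
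mass, and let $\beta$ be a probability vector on $\{1,\dots,m\}$. The
multivariate R\'enyi divergences are
\begin{align*}
D_\alpha(\bp)&=-\log\sum_x\prod_{k}p_k(x)^{\alpha_k},\\
D_{s,\beta}(\bp)&=\frac1s\log\sum_x p_0(x)\prod_{k\ge1}
\Bigl(\frac{p_0(x)}{p_k(x)}\Bigr)^{s\beta_k},\qquad 0\le s\le\infty .
\end{align*}
The second is non-decreasing in $s$ and is defined at $s=0,\infty$ by limits. In
particular $D_{0,\beta}=\sum_k\beta_kD(p_0\|p_k)$. Denote by $\mathcal D$ the
totality of these divergences, with any index allowed in the role of $0$. They
are additive and monotone under stochastic maps.

A \textit{reverse estimation} of $\br$ is a pair $(\Phi,\bp)$, where $\Phi$ is a
CQ map with $\Phi(p_k)=\rho_k$ for all $k$. One always exists. Indeed, let $p_k$
be the point mass at $k$ mixed with a small weight $\gamma$ of the uniform
distribution, and let the letter $k$ prepare
$(\rho_k-\gamma\bar\rho)/(1-\gamma)$, where $\bar\rho$ is the average state. For
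$D\in\mathcal D$ the quantity of interest is
\[
D^R(\br):=\lim_{n\to\infty}\frac1n
\inf\{D(\bp)\,;\,(\Phi,\bp)\text{ is a reverse estimation of }\br^{\otimes n}\}.
\]
By subadditivity the limit exists and equals the infimum over $n$.

Put $J=\{0,\dots,m,*\}$ and $\rho_*=I$. A \textit{labeling} is a measurable map
$\kappa$ from the unit circle to $J$. Its \textit{law} $\nu$ is its distribution
under normalized arc length $dz$. By the Wiener--Masani theorem \cite{WM}, there
is a matrix function $F$, with $F$ and $F^{-1}$ bounded and holomorphic in the
disc, such that $F(z)^\dagger F(z)=\rho_{\kappa(z)}$ almost everywhere on the
circle. It is unique up to a constant unitary on the left. The \textit{circle
mean} is
\[
G_\kappa:=F(0)^\dagger F(0).
\]
By uniqueness, $G_\kappa$ is multiplicative under tensor products, and it equals
$\prod_j\rho_j^{\nu_j}$ for commuting states. If only two labels occur, it is the
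weighted geometric mean.

For a matrix $x$ with $d$ rows, define the norms
$N_k(x)=(\Tr x^\dagger\rho_kx)^{1/2}$ and $N_*(x)=\|x\|_\infty$. Put
\begin{equation}\label{eq:Nk}
N_\kappa(x):=\inf_{f(0)=x}\exp\int\log N_{\kappa(z)}(f(z))\,dz ,
\end{equation}
where $f$ runs over bounded holomorphic functions on the disc. We claim
\begin{equation}\label{eq:interp}
N_\kappa(x)=\|G_\kappa^{1/2}x\|_q,\qquad q=2/(1-\nu_*).
\end{equation}
Let $q(z)=\infty$ where $\kappa(z)=*$, and $q(z)=2$ elsewhere. Then
$\int dz/q(z)=1/q$ and $N_{\kappa(z)}(f)=\|Ff\|_{q(z)}$. Replacing $f$ by $Ff$,
we may assume $F=I$. The functions $\log\|\wedge^rf\|_\infty$ are subharmonic.
Hence the singular values $s_i(f(0))$ are weakly log-majorized by the numbers
$\exp\int\log s_i(f)\,dz$, and H\"older's inequality gives
$\|f(0)\|_q\le\exp\int\log\|f\|_{q(z)}dz$. For equality, take $f$ constant if
$q=\infty$. Otherwise normalize $\|x\|_q=1$, and replace each non-zero singular
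value $s_i$ of $x$ by $s_i^{q\omega(z)}$. Here $\omega$ is holomorphic,
$\omega(0)=1/q$, and $\Re\,\omega=1/q(z)$ on the circle. This proves
(\ref{eq:interp}).

If $\kappa$ has law $\alpha$ (so that $\nu_*=0$), define
\[
D_\kappa(\br):=-\log\Tr G_\kappa .
\]
For $0<s\le\infty$, call two labelings $\kappa,\kappa'$ with laws $\nu,\nu'$
\textit{$(s,\beta)$-admissible} if, for some $t>0$,
\begin{equation}\label{eq:adm}
\nu_k+\nu'_k=t\beta_k\quad(k=1,\dots,m),\qquad \nu_*+\nu'_*=t/s .
\end{equation}
For such a pair define
\[
D_{\kappa,\kappa'}(\br):=\frac2t\log
\bigl\|G_\kappa^{-1/2}\rho_0\,G_{\kappa'}^{-1/2}\bigr\|_{2s/t}.
\]
Both quantities are additive. On diagonal families, substitution of
$G_\kappa=\prod_j\rho_j^{\nu_j}$ gives $D_\alpha$ and $D_{s,\beta}$ respectively.
By (\ref{eq:interp}) and H\"older's inequality with its equality case,
\begin{equation}\label{eq:holder}
e^{tD_{\kappa,\kappa'}/2}
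=\max_{x,y}\frac{|\Tr x^\dagger\rho_0y|}{N_\kappa(x)N_{\kappa'}(y)},
\end{equation}
where $x$ and $y$ have any common number, at least $d$, of columns.

To see monotonicity, let $\Lambda$ be a channel with Kraus operators
$K_1,K_2,\dots$, and put $\tilde x=[K_1^\dagger x,K_2^\dagger x,\dots]$. Evaluate
the norms of $\tilde x$ with $\br$ and those of $x$ with $\Lambda\br$. Since
$\tilde x\tilde x^\dagger=\Lambda^\dagger(xx^\dagger)$, we have
$N_j(\tilde x)\le N_j(x)$ for all $j\in J$. So
$N_\kappa(\tilde x)\le N_\kappa(x)$ by (\ref{eq:Nk}). For $x=I$ this says
$\Tr G_\kappa(\br)\le\Tr G_\kappa(\Lambda\br)$. Also
$\Tr\tilde x^\dagger\rho_0\tilde y=\Tr x^\dagger\Lambda(\rho_0)y$, so
(\ref{eq:holder}) cannot increase under $\Lambda$. Applying these facts to a
reverse estimation of $\br^{\otimes n}$, we obtain the following.

\begin{lemma}\label{lem:conv}
$D_\kappa$ and $D_{\kappa,\kappa'}$ are additive, monotone under channels, and
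equal to $D_\alpha$ and $D_{s,\beta}$ on classical families. Hence
$D_\kappa\le D^R_\alpha$ and $D_{\kappa,\kappa'}\le D^R_{s,\beta}$.
\end{lemma}

\section{Duality between discs and polynomials}\label{sec:dual}

In this section $N_j$ $(j\in J)$ are arbitrary norms on a finite dimensional
complex space $E$. Define $N_\kappa$ by (\ref{eq:Nk}), and let $N_\nu$ be the
infimum of $N_\kappa$ over labelings with law $\nu$. For a homogeneous polynomial
$g$, put $|g|_j=\max\{|g(y)|\,;\,N_j(y)\le1\}$. We show that
\begin{equation}\label{eq:dual}
N_\nu(x)=\sup_g\Bigl(|g(x)|\Big/\prod_j|g|_j^{\nu_j}\Bigr)^{1/\deg g}.
\end{equation}
The inequality $\ge$ is the subharmonicity of $\log|g\circ f|$.

For the converse we use Poletsky's theorem \cite{Pol,BS}. Let $K$ be a compact
set in an open ball of $\mathbb C^N$, and suppose $|P(z_0)|\le\max_K|P|$ for all
polynomials $P$. Then for every $\varepsilon>0$ there is a holomorphic map from a
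neighbourhood of the closed disc into the ball which sends $0$ to $z_0$, and
which sends the circle, apart from a set of measure less than $\varepsilon$, into
the $\varepsilon$-neighbourhood of $K$.

By homogeneity it suffices to show $N_\nu(x)\le1$ when the right side of
(\ref{eq:dual}) is at most one. In $E\times\mathbb C^J$, take
$z_0=(x,(e^{\nu_i})_i)$ and $K=\bigcup_jK_j$, where
\[
K_j=\{(y,w)\,;\,N_j(y)\le1,\ |w_j|=e,\ |w_i|=1\ (i\ne j)\}.
\]
For a homogeneous $g$ and a monomial $w^\gamma$,
\[
|g(x)|e^{\gamma\cdot\nu}\le\prod_j(|g|_je^{\gamma_j})^{\nu_j}
\le\max_K|g\,w^\gamma| .
\]
Any polynomial $P$ is a sum of terms $g\,w^\gamma$ of distinct multidegrees. Each
term is bounded on $K$ by $\max_K|P|$, as one sees by averaging over the phases
of $y$ and of the $w_i$. The number of terms of $P^r$ grows polynomially in $r$,
so letting $r\to\infty$ gives $|P(z_0)|\le\max_K|P|$.

Let $(f,w)$ be a disc given by Poletsky's theorem. Label each boundary point by a
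nearest $K_j$, and call the resulting law $\nu'$. The discs are bounded uniformly
in $\varepsilon$, so
\[
\nu_i=\log|w_i(0)|\le\int\log|w_i|\,dz\le\nu'_i+O(\varepsilon).
\]
Both laws sum to one, hence $\nu'-\nu=O(\varepsilon)$. Relabeling a set of
measure $O(\varepsilon)$ gives a labeling $\kappa$ with law $\nu$ and
$\int\log N_{\kappa(z)}(f)\,dz\le O(\varepsilon)$. This proves (\ref{eq:dual}).

For $x\neq0$ and $c\in\mathbb R^J$, define
\[
\psi_x(c):=\sup\Bigl\{\tfrac1n\log|g(x)|^2\,;\,n=\deg g\ge1,\
|g|_j^2\le e^{-nc_j}\text{ for all }j\Bigr\}.
\]
This function is finite and non-increasing in each $c_j$, and it drops by $a$
when $a$ is added to all $c_j$. So it is continuous. Multiplying two polynomials
of equal degree shows that it is midpoint concave, hence concave. By
(\ref{eq:dual}), $\sup_c[\psi_x(c)+\nu\cdot c]$ equals $2\log N_\nu(x)$ for a
probability vector $\nu$. For any other vector $\nu$ it is infinite, by the
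properties just listed. Fenchel duality now gives the following.

\begin{lemma}\label{lem:dual}
For $x\ne0$, the function $\log N_\nu(x)$ is convex and lower semicontinuous in
$\nu$, and
\[
2\log N_\nu(x)=\sup_c[\psi_x(c)+\nu\cdot c],\qquad
\psi_x(c)=\min_\nu[2\log N_\nu(x)-\nu\cdot c].
\]
\end{lemma}

\section{Multi-point reverse estimation, non-negative weights}\label{sec:pos}

We first explain how polynomials give operators. A \textit{kernel} of degree $n$
on $E$ is a function $K(x,y)$ which is a homogeneous polynomial of degree $n$ in
$\bar x$ and in $y$. It is Hermitian if $K(y,x)=\overline{K(x,y)}$. It is
positive, $K\succeq0$, if it is a sum of terms $\overline{g(x)}g(y)$. Products of
positive kernels are positive, and positive kernels satisfy
$|K(x,y)|^2\le K(x,x)K(y,y)$.

Let $d_n$ be the dimension of the space of homogeneous polynomials of degree $n$.
It grows polynomially in $n$. Let $b$ be an inner product on $E$, linear in the
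second argument, with unit sphere $S$ and uniform probability measure $du$. Then
\begin{equation}\label{eq:repr}
d_n\int_S\overline{b(u,x)^n}\,b(u,y)^n\,du=b(x,y)^n,
\end{equation}
and $d_nb^n$ is the reproducing kernel of these polynomials in $L^2(S)$. Viewing
a Hermitian kernel $K$ as an integral operator on $L^2(S)$, we get
\begin{equation}\label{eq:order}
|K|\le\gamma\text{ on }S\times S\quad\Longrightarrow\quad
\pm K\preceq\gamma\,d_n\,b^n .
\end{equation}
For positive $K$ it is enough to check the hypothesis on the diagonal.

Now let $E$ be the space of $d\times d$ matrices. The span $\mathcal A$ of the
$x^{\otimes n}$ is a $*$-algebra. It is also spanned by the $U^{\otimes n}$ with
$U$ unitary, and a kernel is a sesquilinear form on it. The Haar average
$K'(x,y)=\int K(xU,yU)\,dU$ satisfies $K'(\xi,\zeta)=K'(I,\zeta\xi^\dagger)$ for
$\xi=U^{\otimes n}$, hence for all $\xi\in\mathcal A$. Therefore
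$K'(\xi,\zeta)=\Tr\xi^\dagger X_K\zeta$ for a unique $X_K\in\mathcal A$. The map
$K\mapsto X_K$ is linear and preserves order. It sends
$(\Tr x^\dagger\rho_ky)^n$ to $\rho_k^{\otimes n}$. Together with
(\ref{eq:order}) this gives, for $K\succeq0$,
\begin{gather}
K(x,x)\le\gamma N_k(x)^{2n}\text{ for all }x\quad\Longrightarrow\quad
0\le X_K\le\gamma\,d_n\,\rho_k^{\otimes n},\label{eq:op}\\
\Tr X_K=\int K(U,U)\,dU .\label{eq:tr}
\end{gather}

We can now treat $D_\alpha$. By (\ref{eq:interp}),
$N_\alpha(I)^2=\inf_\kappa\Tr G_\kappa$. Given $\varepsilon>0$, Lemma
\ref{lem:dual} supplies $c$ and a polynomial $g$ of degree $n$ with
$|g|_k^2\le e^{-nc_k}$ and
\[
e^{n\alpha\cdot c}|g(I)|^2\ge e^{-\varepsilon n}N_\alpha(I)^{2n}.
\]
Taking powers of $g$ makes $n$ as large as we like. Let $X=X_K$ for
$K=\overline{g(x)}g(y)$. By (\ref{eq:op}), $e^{nc_k}X\le d_n\rho_k^{\otimes n}$.
The polynomials of degree $n$, restricted to the unitary group, form a
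translation invariant space of dimension at most $d_n$. Its reproducing kernel is
constant on the diagonal and equals the dimension there. So (\ref{eq:tr}) gives
$\Tr X\ge|g(I)|^2/d_n$.

Let one letter prepare $X/\Tr X$, with probability $e^{nc_k}\Tr X/(2d_n)$ under
the $k$-th distribution. The remainder of $\rho_k^{\otimes n}$ is at least
$\rho_k^{\otimes n}/2$. Take any reverse estimation of the normalized remainders
and append its letters, scaling the $k$-th distribution by the trace of the
$k$-th remainder. The first letter alone shows that
\[
D_\alpha(\bp)\le-2n\log N_\alpha(I)+\varepsilon n+\log(2d_n^2).
\]
Combined with Lemma \ref{lem:conv}, this proves our first formula.

\begin{theorem}\label{th:pos}
For every finite family of strictly positive states,
\[
D^R_\alpha(\br)=-\log\inf_\kappa\Tr G_\kappa ,
\]
where the infimum is over all labelings with law $\alpha$.
\end{theorem}

\section{Exact decomposition of a tensor power}\label{sec:exact}

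For $D_{s,\beta}$, a letter that is likely under $p_0$ and unlikely under the
other distributions is expensive. So we cannot leave an uncontrolled remainder of
$\rho_0^{\otimes n}$, and must decompose it exactly.

We return to arbitrary norms $N_j$ on $E$, with $N_0(x)^2=b(x,x)$ for an inner
product $b$. Let $L$ be a subspace of $\{c\in\mathbb R^J\,;\,c_0=0\}$, and assume
\begin{equation}\label{eq:hyp}
|b(x,y)|\le N_\nu(x)N_{\nu'}(y)\quad\text{for all }x,y,
\text{ whenever }\nu+\nu'\perp L .
\end{equation}
A \textit{system} $A$ of degree $n$ is a finite list of positive kernels $A_i$ of
degree $n$, each with a \textit{score} $c_i\in L$. Its sum and its
\textit{excess} are
\[
[A]=\sum_iA_i,\qquad
\ex A=\max_j\ \max_{N_j(x)=1}\log\sum_ie^{c_{ij}}A_i(x,x).
\]
Our aim is a system with $[A]=b^n$ and excess small compared with $n$. We also
use
\[
W_A(x,y):=\sum_i\sqrt{A_i(x,x)A_i(y,y)}\ \ge\ |[A](x,y)| .
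\]
Two systems are multiplied by multiplying kernels and adding scores, and the
excess is subadditive under this product. Fix $C>0$ with
$e^{-C}\le N_j^2/N_0^2\le e^C$ for all $j$. The kernel $b$ with score $0$ has
excess at most $C$.

Fix $0<\delta<1/2$. Below, $o_\delta(1)$ denotes a positive quantity that tends
to zero with $\delta$, once the degree $l$ is large enough in terms of $\delta$.

\paragraph{Step 1: an auxiliary polynomial.}
There is $0<\eta\le1$ such that, for all large $l$, some real polynomial $P$ of
degree at most $\delta l$ satisfies
\begin{equation}\label{eq:P}
P(0)=1,\qquad|P(i)|\le e^{-3\eta l}\quad(i=1,\dots,l).
\end{equation}
This is the small-error approximation of the NOR function \cite{BCWZ}, and we
recall the construction. With $r=\lceil\gamma l\rceil$,
$a=\lfloor\delta l/2\rfloor$ and the Chebyshev polynomial $T_a$, take
\[
P(u)=\prod_{i=1}^r\Bigl(1-\frac ui\Bigr)\cdot
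T_a\Bigl(\frac{l+r-2u}{l-r}\Bigr)\Big/T_a\Bigl(\frac{l+r}{l-r}\Bigr).
\]
It vanishes at $1,\dots,r$. At the integers in $(r,l]$, the product is at most
$(el/r)^r$ in modulus and the numerator is at most one. The denominator is at
least $\frac12e^{2a\sqrt{r/l}}$. So it suffices to choose $\gamma<\delta/2$ with
$\gamma\log(e/\gamma)<\delta\sqrt\gamma$.

\paragraph{Step 2: a system that sees every pair of points.}
Put $\eta'=\delta\eta/4$. By Lemma \ref{lem:dual}, Sion's minimax theorem and
(\ref{eq:hyp}), for $x,y\in S$,
\[
\sup_{c\in L}[\psi_x(c)+\psi_y(c)]
=\min_{\nu+\nu'\perp L}2\log\bigl(N_\nu(x)N_{\nu'}(y)\bigr)\ge2\log|b(x,y)| .
\]
So if $|b(x,y)|\ge e^{-C}$, there are $c\in L$ and polynomials $g,g'$ of a common
degree $l$ such that
\begin{equation}\label{eq:gg}
|g|_j^2,\ |g'|_j^2\le e^{-c_j}\ \ (j\in J),\qquad
|g(x)g'(y)|>e^{-\eta'l}|b(x,y)|^l .
\end{equation}
These conditions persist near $(x,y)$, and also when $g,g'$ are raised to a power
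and $c$ is multiplied by it. By compactness, finitely many triples
$(g_i,g_i',c_i)$ serve all such pairs. Their number stays fixed as $l$ runs over
the multiples of some integer, and from now on $l$ is a large such multiple.

Let $V$ consist of the kernels $\bar g_ig_i+\bar g'_ig'_i$ with scores $c_i$,
together with $e^{-Cl}b^l$ with score $0$. The last member serves the pairs with
$|b|<e^{-C}$. Thus, for a constant $K$ independent of $l$,
\begin{equation}\label{eq:V}
\ex V\le\log K,\qquad[V]\preceq Kd_lb^l,\qquad
W_V\ge e^{-\eta'l}|b|^l\text{ on }S\times S .
\end{equation}
The middle relation follows from the first at $j=0$ and (\ref{eq:order}).

\paragraph{Step 3: a system whose sum is almost $b^l$.}
Here $P$ is used as in the blowing-up arguments of \cite{BT}. Let $u\in S$. By
(\ref{eq:gg}) for the pair $(u,u)$ and $|g'_i|_0\le1$, some $g_i$ has
$|g_i(u)|\ge e^{-\eta'l}$. Choose the first one and call it $g$. Let $S_i$ be the
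set of $u$ for which $g_i$ is chosen. Write $y=y'+y''$ with $y'=b(u,y)u$, and
define
\[
g(y'+\zeta y'')=\sum_{a=0}^lg^{(a)}(y)\,\zeta^a,\qquad
v_u=\frac1{g(u)}\sum_{a=0}^lP(a)\,g^{(a)} .
\]
We have $g^{(0)}(y)=g(u)b(u,y)^l$. Also $|g^{(a)}|\le1$ on $S$, because
$y'+\zeta y''\in S$ for $y\in S$ and $|\zeta|=1$. Hence by (\ref{eq:P})
\begin{equation}\label{eq:peak}
|v_u(y)-b(u,y)^l|\le le^{-2\eta l}\qquad(y\in S).
\end{equation}
To bound the other norms of $v_u$, expand
$P(a)=\sum_{r\le\delta l}\pi_r\binom ar$. The coefficients are finite differences
of $P$ at $0$, so $|\pi_r|\le2^r$. The sum $\sum_a\binom arg^{(a)}(y)$ is the
$r$-th Taylor coefficient of $g(y+(\zeta-1)y'')$ at $\zeta=1$. Since
$N_j(y'')\le e^CN_j(y)$, Cauchy's estimate on $|\zeta-1|=\delta$ gives
\[
|v_u|_j\le e^{\eta'l}(\delta l+1)(2/\delta)^{\delta l}(1+e^C\delta)^l\,|g|_j
\le e^{l\,o_\delta(1)}|g|_j .
\]
Let $B$ have the members $d_l\int_{S_i}\overline{v_u(x)}v_u(y)\,du$ with scores
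$c_i$. By (\ref{eq:repr}) and (\ref{eq:peak}), for large $l$,
\begin{equation}\label{eq:B}
\ex B\le l\,o_\delta(1),\qquad|[B]-b^l|\le e^{-\eta l}\text{ on }S\times S .
\end{equation}

\paragraph{Step 4: a system whose defect is relatively small.}
Put $\tau=1/(lKd_l)$, and let $A^0$ be the union of $(1-2/l)B$ and $\tau V$. By
(\ref{eq:order}), (\ref{eq:V}) and (\ref{eq:B}), for large $l$,
\[
0\preceq b^l-[A^0]\preceq(3/l)\,b^l .
\]
Let $A$ be the product of $A^0$ with the kernel $b^{\lceil\delta l\rceil}$ of
score $0$. It has degree $n=l+\lceil\delta l\rceil$ and
$\ex A\le n\,o_\delta(1)$. Its \textit{defect} $h:=b^n-[A]$ satisfies
$0\preceq h\preceq b^n$.

On $S\times S$ put $\theta=|b|^l$ and $W=W_A=W_{A^0}$. Then
\[
|h|\le\theta^\delta\min\{3/l,\ \theta+W\}.
\]
By (\ref{eq:V}), $W\ge\tau e^{-\eta'l}\theta$ everywhere. By (\ref{eq:B}),
$W\ge\theta/3$ where $\theta\ge e^{-\eta l/2}$. Therefore
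\[
\frac{|h|}{W}\le
\begin{cases}
9\,l^{-1/2},&\theta\ge l^{-1/2},\\
4\,l^{-\delta/2},&e^{-\eta l/2}\le\theta\le l^{-1/2},\\
e^{-\delta\eta l/2}\bigl(1+\tau^{-1}e^{\delta\eta l/4}\bigr),
&\theta\le e^{-\eta l/2}.
\end{cases}
\]
All three bounds tend to zero as $l\to\infty$. Choose $\varepsilon_0>0$ with
$2(2\varepsilon_0)^\delta\le1$, and fix $l$ so large that
\begin{equation}\label{eq:rel}
|h(x,y)|\le\varepsilon_0W_A(x,y)
\end{equation}
on $S\times S$. By homogeneity this holds for all $x,y$.

\paragraph{Step 5: absorbing the defect.}
We turn the pointwise bound (\ref{eq:rel}) into an operator bound by taking high
powers, in the spirit of \cite{CD,Zh}. Write
$A_i(x,y)=\Gamma_i(x)^\dagger\Gamma_i(y)$ with column vectors $\Gamma_i$ of
polynomials, and put
\[
\Gamma(x,y)=\bigoplus_i\Gamma_i(y)\Gamma_i(x)^\dagger .
\]
This takes values in the algebra $\mathcal Z$ of block diagonal matrices, with
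$\Tr\Gamma=[A]$ and $\|\Gamma\|_1=W_A$. One member of $A$ is a positive multiple
of $b^n$. So every kernel of degree $n$, in particular $h$, has the form
$\Tr H\Gamma$ with $H\in\mathcal Z$.

Give a kernel $\Tr H\Gamma^{\otimes r}$, where $H\in\mathcal Z^{\otimes r}$, the
norm $\min\|H\|_\infty$ over its representations. These norms are
submultiplicative, so the $\ell^1$ direct sum over $r\ge0$ is a commutative
unital Banach algebra. A character $\chi$ of it has the form
$\chi(\Tr H\Gamma^{\otimes r})=\Tr HZ^{\otimes r}$, for some $Z\in\mathcal Z$
with $\|Z\|_1\le1$. In particular, every homogeneous polynomial that vanishes on
the range of $\Gamma$ vanishes at $Z$. This range is a cone, so $Z$ lies in its
Zariski closure. The range is the image of a polynomial map in $(\bar x,y)$, so
its Zariski closure is its ordinary closure. Hence (\ref{eq:rel}) implies
$|\chi(h)|\le\varepsilon_0$. By Gelfand's spectral radius formula, for all large
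$r$,
\[
h^r=\Tr H_r\Gamma^{\otimes r},\qquad\|H_r\|_\infty\le(2\varepsilon_0)^r .
\]
Since $h^r$ is Hermitian, we may replace $H_r$ by its Hermitian part.

For large $R$, expand $b^{nR}=([A]+h)^R$ as
\[
b^{nR}=\Tr H\Gamma^{\otimes R}
+\sum_{1\le r\le\delta R}\binom Rr[A]^{R-r}h^r,\qquad
H=I+\sum_{r>\delta R}\binom RrH_r\otimes I .
\]
Here $\|H-I\|_\infty\le2^R(2\varepsilon_0)^{\delta R}\le1$, so $0\le H\le2I$. The
block of $H$ with index $(i_1,\dots,i_R)$ therefore gives a positive kernel which
is at most $2A_{i_1}\cdots A_{i_R}$. Give it the score $c_{i_1}+\dots+c_{i_R}$.
Regard each remaining term as a product of systems, in which $h$ has score $0$
and hence excess at most $Cn$.

We obtain a system of degree $nR$ whose sum is exactly $b^{nR}$. Its excess is at
most
\[
(R+1)\log2+Rn\,o_\delta(1)+\delta RCn=nR\,o_\delta(1).
\]
As $\delta$ was arbitrary, we have proved the following.

\begin{lemma}\label{lem:exact}
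Assume (\ref{eq:hyp}). For every $\varepsilon>0$ there are arbitrarily large $n$
and systems $M$ of degree $n$ with $[M]=b^n$ and $\ex M\le\varepsilon n$.
\end{lemma}

\section{Multi-point reverse estimation, negative weights}\label{sec:neg}

Let $0<s\le\infty$, and let $\lambda$ be the supremum of
$D_{\kappa,\kappa'}(\br)$ over $(s,\beta)$-admissible pairs. By Lemma
\ref{lem:conv}, $\lambda\le D^R_{s,\beta}(\br)<\infty$. Apply Lemma
\ref{lem:exact} to the $d\times d$ matrices, with
$b(x,y)=\Tr x^\dagger\rho_0y$, with the norms $N_0$, $e^{\lambda/2}N_k$
$(1\le k\le m)$ and $N_*$, and with
\[
L=\Bigl\{c\,;\,c_0=0,\ \sum_{k\ge1}\beta_kc_k+c_*/s=0\Bigr\}.
\]
The condition $\nu+\nu'\perp L$ is (\ref{eq:adm}) with $t\ge0$. For $t=0$ both
laws are concentrated at $0$, and (\ref{eq:hyp}) is the Schwarz inequality. For
$t>0$, the rescaling multiplies $N_\kappa N_{\kappa'}$ by $e^{t\lambda/2}$, so
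(\ref{eq:hyp}) follows from (\ref{eq:holder}).

Let $M$ be the resulting system, and put $X_i=X_{M_i}$, omitting zeros. By
(\ref{eq:op}), (\ref{eq:tr}) and $N_*(U)=1$,
\[
\sum_iX_i=\rho_0^{\otimes n},\qquad
\sum_ie^{c_{ik}}X_i\le\tfrac12K\rho_k^{\otimes n},\qquad
\sum_ie^{c_{i*}}\Tr X_i\le e^{\varepsilon n},
\]
where now $K=2d_ne^{(\lambda+\varepsilon)n}$. Let the letter $i$ prepare
$X_i/\Tr X_i$. For small $\gamma>0$ set
\[
p_0(i)=(1-\gamma)\Tr X_i,\qquad p_k(i)=K^{-1}e^{c_{ik}}\Tr X_i\quad(k\ge1).
\]
Because $c_i\in L$,
\[
\prod_{k\ge1}\bigl(p_0(i)/p_k(i)\bigr)^{\beta_k}\le Ke^{c_{i*}/s}.
\]
The remainder of $\rho_0^{\otimes n}$ is $\gamma\rho_0^{\otimes n}$. The other
remainders are strictly positive and do not depend on $\gamma$. Append letters
for them as in Section \ref{sec:pos}, using a reverse estimation independent of
$\gamma$. On these letters $p_0$ is proportional to $\gamma$ and the other
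probabilities are fixed, so their contribution vanishes as $\gamma\to0$. Hence
\[
\limsup_{\gamma\to0}D_{s,\beta}(\bp)\le\log K+\varepsilon n/s .
\]
Dividing by $n$, and letting $n\to\infty$ and then $\varepsilon\to0$, gives
$D^R_{s,\beta}\le\lambda$.

For $s=0$, the classical $D_{s,\beta}$ decreases to $D_{0,\beta}$ as
$s\downarrow0$. The infimum over $s$ commutes with the infima that define $D^R$.

\begin{theorem}\label{th:neg}
For every finite family of strictly positive states and $0<s\le\infty$,
\[
D^R_{s,\beta}(\br)=\sup_{\kappa,\kappa'}\ \frac2t\log
\bigl\|G_\kappa^{-1/2}\rho_0\,G_{\kappa'}^{-1/2}\bigr\|_{2s/t},
\]
where the supremum is over all $t>0$ and all labelings satisfying
(\ref{eq:adm}). Moreover $D^R_{0,\beta}=\lim_{s\downarrow0}D^R_{s,\beta}$.
\end{theorem}

The known formulas for two states correspond to particular labelings. For
$s\le1$, the choice $\kappa'\equiv*$, $t=s$ gives the geometric R\'enyi
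divergence of order $1+s$. For $s\ge1$, the choice $\kappa\equiv1$, $t=1$ gives
$2\log\|\rho_1^{-1/2}\rho_0^{(1+1/s)/2}\|_{2s}$, which is Rubboli's formula. By
\cite{Mat13,Rub} these choices attain the supremum when $m=1$.

\section{Monotone divergence revisited}

Let $D^Q$ coincide with $D\in\mathcal D$ on classical families. Assume that it
does not increase under CQ maps, and that
$D^Q(\br^{\otimes n})=nD^Q(\br)$. For any reverse estimation of
$\br^{\otimes n}$ we have $nD^Q(\br)\le D(\bp)$, so $D^Q\le D^R$. By its
definition, $D^R$ itself has these properties and is monotone under all channels.
With Lemma \ref{lem:conv} we conclude as follows.

\begin{theorem}\label{th:mon}
For each $D\in\mathcal D$, the quantity $D^R$ given by Theorems \ref{th:pos} and
\ref{th:neg} is the largest monotone extension of $D$ that is additive on tensor
powers. For $D_\alpha$, and for $D_{s,\beta}$ with $s>0$, it is also the
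pointwise supremum of the monotone extensions that are additive on all tensor
products.
\end{theorem}

Next we fix the classical resource. Let $\bp$ have pairwise distinct members, so
that $D(\bp)>0$ for all $D\in\mathcal D$. Call a rate $r$ achievable if, for all
large $n$, some CQ map sends $\bp^{\otimes n}$ to
$\br^{\otimes\lfloor rn\rfloor}$. Monotonicity of $D^R$ gives
$rD^R(\br)\le D(\bp)$. For the converse we use the comparison theory of
preordered semirings, as in \cite{FFHT,Haa}.

Let $\mathcal S$ consist of $0$ and of the $(m+1)$-tuples of positive definite
matrices of a common size, up to simultaneous unitary conjugation. It is a
semiring without zero divisors under $\oplus$ and $\otimes$. Write $x\succeq y$
if a channel maps $x$ to $y$. The tuple of traces, $\operatorname{tr}x$, defines
a homomorphism onto $\mathbb R_{>0}^{m+1}\cup\{0\}$ with trivial kernel. It agrees
on comparable elements, and $x\succeq\operatorname{tr}x$.

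The element $u=\bp$ and its powers are \textit{power universal}: $u\succeq1$, and
$y\succeq x$ implies $x\otimes u^{\otimes a}\succeq y$ for some $a$. To see this,
it suffices to prepare any given family $\br$ from $u^{\otimes a}$. Guess the
index $k$ from the $a$ samples. The matrix $T$ of guessing probabilities tends to
the identity. So for large $a$ the members of $T^{-1}\br$ are states, and we
prepare the one that was guessed.

Fritz's theorem \cite[Theorem 8.6]{Fri} applies to a semiring with these
properties. It states that, if $x$ is power universal and
$\operatorname{tr}x=\operatorname{tr}y$, then
$x^{\otimes n}\succeq y^{\otimes n}$ for all large $n$, provided that
$\phi(x)>\phi(y)$ for every $\phi$ of the following two kinds.
\begin{description}
\item[(i)] Monotone homomorphisms with trivial kernel into the non-negative reals
or the tropical reals, with the usual or the opposite order, which are not
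constant on every comparable pair.
\item[(ii)] Monotone derivations at a component of $\operatorname{tr}$, with
$\phi(u)=1$.
\end{description}
The restriction of such a $\phi$ to diagonal tuples is again of the same kind. In
case (i) this holds because $\phi(u)=1$, together with power universality, would
make $\phi$ constant on comparable pairs. The maps of kinds (i) and (ii) on
diagonal tuples are classified in \cite{FFHT}. On normalized families, each is a
positive multiple of some $D\in\mathcal D$, after taking $\pm\log$ in case (i).

So every $\phi$ defines an additive monotone extension of some $D\in\mathcal D$.
By Theorem \ref{th:mon} this extension is at most $D^R$. Thus, if positive
integers $a,a'$ satisfy $aD(\bp)>a'D^R(\br)$ for all $D\in\mathcal D$, Fritz's
theorem applies to $x=\bp^{\otimes a}$ and $y=\br^{\otimes a'}$. Discarding
surplus copies, every rate below $a'/a$ is achievable.

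\begin{theorem}\label{th:rate}
If the members of $\bp$ are pairwise distinct, the supremum of the achievable
rates of exact conversion from $\bp$ to $\br$ is
\[
\inf_{D\in\mathcal D}\frac{D(\bp)}{D^R(\br)},
\]
with $D^R$ given by Theorems \ref{th:pos} and \ref{th:neg}, and with division by
zero read as $\infty$.
\end{theorem}

\section{Three point reverse estimation and RLD}

For two states $D^R$ is additive, and $D^R_\alpha$ is given by the geometric
mean. Both facts fail for three states. That the order of the arcs can
distinguish a family from its transpose was observed in \cite{Roy}. Here this
effect shows up in the preparation cost.

\begin{example}{\bf(Three qubit states)}
\rm
Let $\alpha=(\frac13,\frac13,\frac13)$, $\frac12<a<1$, $\omega=e^{2\pi i/3}$, and
\[
\rho_k=\begin{pmatrix}a&\varepsilon\bar\omega^k\\
\varepsilon\omega^k&1-a\end{pmatrix},\qquad k=0,1,2,
\]
with $\varepsilon>0$ small. For a labeling $\kappa$ with law $\alpha$, write
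$\rho_{\kappa(z)}=\rho+\varepsilon\Xi(z)$ with $\rho=\mathrm{diag}(a,1-a)$. The
function $\zeta=\omega^\kappa$ has modulus one and mean zero. Let $P_+$ be the
projection onto strictly positive frequencies, and put
$\gamma=\|P_+\zeta\|_{L^2}^2$, so that $\|P_+\bar\zeta\|_{L^2}^2=1-\gamma$.

By the factorization $\rho_\kappa=F^\dagger F$, the number $v^\dagger G_\kappa v$
is the minimum of $\int f^\dagger\rho_\kappa f\,dz$ over Hardy class vectors $f$
with $f(0)=v$. Completing the square, it equals
$v^\dagger\rho v-\varepsilon^2\|\rho^{-1/2}P_+\Xi v\|_{L^2}^2+O(\varepsilon^3)$,
uniformly in $\kappa$. Summing over the two basis vectors,
\begin{align*}
D_\kappa(\br)&=\varepsilon^2\Bigl(\frac\gamma{1-a}+\frac{1-\gamma}a\Bigr)
+O(\varepsilon^3)\\
&=\varepsilon^2\Bigl(\tfrac12J^R_{11}
+\bigl(\gamma-\tfrac12\bigr)|\Im J^R_{12}|\Bigr)+O(\varepsilon^3).
\end{align*}
Here $J^R$ is the RLD Fisher information matrix at $\rho$ for the real and
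imaginary parts of the off-diagonal entry:
\[
J^R_{11}=\frac1{a(1-a)},\qquad|\Im J^R_{12}|=\frac{2a-1}{a(1-a)}.
\]
For three equal arcs in cyclic order, the first Fourier coefficient of $\zeta$
alone gives $\gamma\ge27/(4\pi^2)>2/3$. Hence
\[
D^R_\alpha(\br)\ge\varepsilon^2\Bigl(\tfrac12J^R_{11}
+\tfrac16|\Im J^R_{12}|\Bigr)+O(\varepsilon^3).
\]
The second term is a global counterpart of the term $\Im J^R$ in the local
multi-parameter bound of \cite{Mat05}.

Iterated geometric means miss this term. A weighted geometric mean of two
$2\times2$ matrices is a linear combination of them. So any iterated mean $M$ of
the $\rho_k$, or any limit of such means, has diagonal $(\Tr M)(a,1-a)$. Its
determinant is the common determinant $a(1-a)-\varepsilon^2$. Therefore
\[
-\log\Tr M\le-\tfrac12\log(1-\varepsilon^2J^R_{11})
=\tfrac12\varepsilon^2J^R_{11}+O(\varepsilon^4).
\]

Finally, transposing the states replaces $\gamma$ by $1-\gamma$. So
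$D_\kappa(\br\otimes\br^{\mathsf T})=\varepsilon^2J^R_{11}+O(\varepsilon^3)$
uniformly in $\kappa$, and by Theorem \ref{th:pos} the same holds for
$D^R_\alpha$. Since $\br^{\mathsf T}$ is a permutation of $\br$, the two families
have the same cost. For small $\varepsilon$ we get
\[
D^R_\alpha(\br\otimes\br^{\mathsf T})
<D^R_\alpha(\br)+D^R_\alpha(\br^{\mathsf T}).
\]
By Theorem \ref{th:mon}, the fully additive monotone extensions of $D_\alpha$
thus have no largest element.
\end{example}

\end{document}
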